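# Ranking functions for integer monotonicity constraints: a short proof by following gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Amram proved that every terminating monotonicity constraint system with $n$ integer variables has a piecewise lexicographic ranking function, with at most $n-1$ differences of variables in each tuple. For a system with $m$ rules, it can be constructed in time $\tilde O(m\,2^n(n!)^2)$. We give a short, self-contained proof that follows the gaps between consecutive values instead of the variables. One lemma about the resulting graph yields either the next component of the ranking function or an infinite run. The proof also improves the theorem: one tuple per ordering of the variables suffices, and the time drops to $\tilde O(m\,8^n\,n!)$. PSPACE-completeness of termination follows as well.

## 1. The result

A *monotonicity constraint system* (MCS) has integer variables $x_1,\dots,x_n$, finitely many *locations*, and $m$ *rules* $G:f\to g$ between locations. A rule is a conjunction of *atoms* $u<v$ or $u\le v$, where $u,v\in\{x_1,\dots,x_n,x_1',\dots,x_n'\}$. Equalities are pairs of atoms, and location invariants can be absorbed into the rules. We assume that every location occurs in a rule.

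A *state* is a location together with integer values for the variables. There is a *step* $(f,x)\to(g,x')$ if $(x,x')$ satisfies some rule $f\to g$. A *run* is a sequence of consecutive steps, and the system *terminates* if it has no infinite run. A *ranking function* maps states to tuples of natural numbers of a fixed length and decreases lexicographically at every step.

Let $B_n\le 2^{n-1}n!$ be the number of orderings of $n$ variables, with ties allowed. The notation $\tilde O$ hides factors polynomial in $n$ and $\log m$.

**Theorem 1.** *Given an MCS, one can in time $\tilde O(m\,8^n\,n!)$ decide whether it terminates and, if it does, construct a ranking function. For each location and each ordering of the variables, the function is given by a single tuple*
$$(c_0,\ x_{h_1}-x_{l_1},\ c_1,\ \dots,\ x_{h_r}-x_{l_r},\ c_r),\qquad r\le n-1. \tag{1}$$
*The $c_i$ are natural numbers, and the differences are distinct expressions that are positive under that ordering. Shorter tuples are padded with zeros.*

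### Previous results

The best previous result is the main theorem of Ben-Amram [1, end of §6]. It produces tuples of the same form and compares with Theorem 1 as follows.

| | Ben-Amram [1] | Theorem 1 |
|---|---|---|
| Differences per tuple | $\le n-1$ | $\le n-1$ |
| The tuple is selected by comparing | differences of variables | variables |
| Tuples per location | $\le B_n\cdot n!$ | $\le B_n$ |
| Time | $\tilde O(m\,2^n(n!)^2)$ | $\tilde O(m\,8^n\,n!)$ |

Since $4^n<11\cdot n!$, Theorem 1 contains that theorem. I know of no other proof of it; see [3] for a recent survey of the field.

The decision problem has been treated more often. Building on [7, 11], Ben-Amram showed that it is PSPACE-complete [1, §5]. Decision procedures for related and more general models appear in [5, 6, 9, 10, 12], but these do not construct ranking functions.

### What is new

The proof in [1] has two stages. The first establishes a path criterion for termination, using stable systems, composition closure, Ramsey's theorem and idempotent constraints. The second passes to a system with $\binom n2$ difference variables. It extracts a ranking function by means of thread preservers, repeated splitting of locations, frozen threads, and a case analysis over three regions.

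Here Lemma 5 replaces both stages, and the ranking function is obtained by repeatedly computing strongly connected components. Sections 2–4 prove Theorem 1 with time $\tilde O(m)\,2^{O(n\log n)}$. Section 5 gives the stated time bound by a short preprocessing step. The proof uses no result from the literature beyond linear-time computation of strongly connected components.

Several ingredients are familiar:

- Splitting states and steps by order type appears in [1, 2, 9].
- Comparing states by the lengths of their gaps appears in [6, 12].
- Lemma 3 is the integer case of the stretching loops of Kartzow and Weidner [10]. They also insert space at a fixed position throughout a run. In Lemma 4 the position may move.
- The recursion in Section 4 is the usual scheme for lexicographic ranking functions [2, 8].
- Step 3 of Lemma 5 resembles the greedy construction of synchronizing words.

The new parts are Lemma 5 and the preprocessing in Section 5.

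## 2. Patterns and gaps

The *type* of a state records its location and the outcomes of all comparisons between its variables. The *pattern* of a pair of states records both locations and the outcomes of all comparisons among the variables of the two states together.

We use only one property of an MCS: whether $s\to s'$ is a step depends only on the pattern of $(s,s')$. Call any system with finitely many locations and this property an *order system*. Each of its locations may have its own finite, nonempty set of variables.

The *pattern graph* is the finite directed multigraph whose vertices are the types and whose edges are the patterns of steps. Every run goes along a walk in this graph.

**Lemma 2.** *There is a run along every finite walk.*

*Proof.* First allow rational values. Since $\mathbb Q$ is dense and has no endpoints, every state of type $p$ extends to a pair with any prescribed pattern that starts at $p$. Build the run step by step, then clear denominators. ∎

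The values of a state cut the real line into open intervals, its *gaps*. Two gaps are unbounded. The others are bounded and have positive integer length. The gaps of two states of the same type correspond from left to right. We can therefore speak of a gap $\alpha$ *of a type* $p$, and write $\alpha(s)$ for the actual interval in a state $s$ of type $p$.

A *stretching loop* is a run of positive length from a state $s$ to a state $s'$ of the same type, such that no bounded gap is shorter in $s'$ than in $s$.

**Lemma 3.** *A system with a stretching loop does not terminate.*

*Proof.* Let $R$ be the loop. As no gap gets shorter, some strictly increasing map $\varphi:\mathbb Z\to\mathbb Z$ takes $s$ to $s'$. Strictly increasing maps preserve patterns. So $R,\varphi(R),\varphi^2(R),\dots$ are runs, and each ends where the next begins. ∎

An edge $e:p\to q$ *links* a gap $\alpha$ of $p$ to a gap $\beta$ of $q$ if $\alpha(s)\cap\beta(s')\ne\emptyset$ for a step $s\to s'$ with pattern $e$. This does not depend on the choice of the step. A *thread* along a walk $e_1\cdots e_k$ is a sequence of gaps $\alpha_0,\dots,\alpha_k$ such that $e_t$ links $\alpha_{t-1}$ to $\alpha_t$ for each $t$.

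The gaps of a state cover all but finitely many real numbers, so every gap of one state meets some gap of any other state. Hence, **when a walk is extended at either end, every thread along it can be extended too.**

**Lemma 4 (insertion).** *Let $s_0,\dots,s_k$ be a run and $\alpha_0,\dots,\alpha_k$ a thread along the same walk. In each $s_t$, add $1$ to all values above the gap $\alpha_t(s_t)$. The result is a run along the same walk. In its state at time $t$, the gap $\alpha_t$, if bounded, is longer by $1$, and all other bounded gaps keep their lengths.*

*Proof.* Choose $c\in\alpha_{t-1}(s_{t-1})\cap\alpha_t(s_t)$. In both $s_{t-1}$ and $s_t$ we add $1$ to exactly the values greater than $c$. This preserves the pattern of the pair. The statement about lengths is immediate. ∎

## 3. The key lemma

Fix a strongly connected subgraph $C$ of the pattern graph with at least one edge. In this section all types, walks and steps belong to $C$.

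A *funnel* for $C$ selects, for each type $p$, two variables $x_{l(p)}<x_{h(p)}$, and hence an interval $I(s)=[x_{l(p)},x_{h(p)}]$ in each state $s$ of type $p$. We require
$$I(s')\subseteq I(s)\quad\text{for every step } s\to s',$$
with proper inclusion for at least one step. Both inclusion and proper inclusion depend only on the pattern of the step. If the inclusion is proper, we say that $I$ *shrinks* on that edge.

The *gap graph* has as vertices the gaps of all types of $C$, and as arcs the links made by edges of $C$. Its paths are the threads. A *source* is a strongly connected component of the gap graph that no arc enters from outside. Every gap is reachable from a source. Every source contains a gap of every type, since a thread ending in the source can be extended backwards to any type.

Call a source $S$ *bounded* if all its gaps are bounded. In that case, let $U_S(s)$ be the union of the closures of those gaps of $s$ that belong to $S$. Let $I_S(s)$ be the convex hull of $U_S(s)$. The endpoints of $I_S(s)$ are the values of two variables that can be selected from the type of $s$.

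**Lemma 5.** *Either $I_S$ is a funnel for some bounded source $S$, or there is a stretching loop.*

*Proof.* Assume that no $I_S$ is a funnel.

**Step 1: the intervals $I_S$ do not move.** Let $S$ be a bounded source and $s\to s'$ a step. A gap of $s'$ that belongs to $S$ meets only gaps of $s$ that belong to $S$. Thus all but finitely many of its points lie in the closed set $U_S(s)$, and so does its closure. Therefore
$$U_S(s')\subseteq U_S(s). \tag{2}$$
It follows that $I_S(s')\subseteq I_S(s)$. Since $I_S$ is not a funnel, $I_S(s')=I_S(s)$ at every step.

**Step 2: bounded sources are sealed.** Let $J(s)$ be the leftmost connected component of $U_S(s)$. For a step $s\to s'$, the interval $J(s')$ lies in $U_S(s)$ by (2), and it has the same left endpoint as $J(s)$ by Step 1. Hence $J(s')\subseteq J(s)$, and any gap of $s$ that meets $J(s')$ lies in $J(s)$.

The gaps lying in $J$ thus form a nonempty subset of $S$ that no arc enters from outside. As $S$ is strongly connected, this subset is all of $S$. So $S$ consists of exactly the gaps inside $I_S$, an interval that does not move. This has two consequences:

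- **(a)** No arc leaves $S$.
- **(b)** Along any run, the total length of the current state's gaps in $S$ is constant.

**Step 3: a walk that connects the gaps.** Call a gap a *hub* if it is unbounded, or if it is the leftmost gap inside $I_S$ for some bounded source $S$. Every edge links the left unbounded gaps of its two types, and likewise the right ones. It also links the two leftmost gaps inside $I_S$, because they share their left endpoint. So a thread that is at a hub can *wait*: it can follow the corresponding hubs along any walk, forwards or backwards.

Fix a type $p$. Every source contains a hub. By waiting backwards, it contains a hub of $p$. We construct nonempty closed walks $W_1,W_2$ at $p$ such that:

- **(i)** along $W_1$, every gap of $p$ that lies in a bounded source has a thread to a hub;
- **(ii)** along $W_2$, every gap of $p$ has a thread from a hub.

For (i), start with any nonempty closed walk at $p$ and treat the gaps one at a time. Follow any thread from the next gap along the walk built so far. By (a) the thread stays in its source. We can therefore prolong both walk and thread until the thread reaches the hub of $p$ in that source. The threads treated earlier wait.

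For (ii), do the same backwards. Follow any thread from the next gap backwards along the walk built so far. The gap where it arrives is reachable from a source, and hence from a hub of $p$. Prepend the corresponding walk, while the threads treated earlier wait.

**Step 4: balancing.** By Lemma 2 there are runs along $W_1W_2$. Choose one, from $s$ to $s'$, that minimizes the natural number
$$D=\sum_{\gamma\text{ a bounded gap of }p}\max\bigl(0,\ |\gamma(s)|-|\gamma(s')|\bigr).$$
If $D=0$, the run is a stretching loop. Suppose instead that some bounded gap $\beta$ is shorter in $s'$ than in $s$. By (ii) there is a thread along $W_2$ from a hub $\eta$ of $p$ to $\beta$.

If $\eta$ is unbounded, put $\alpha=\eta$. Waiting gives a thread along $W_1$ from $\alpha$ to $\eta$.

Otherwise $\eta$ lies in a bounded source $S$, and by (a) so does $\beta$. By (b), some gap $\alpha$ of $p$ in $S$ is longer in $s'$ than in $s$. By (i) and (a), there is a thread along $W_1$ from $\alpha$ to the only hub of $p$ in $S$, which is $\eta$.

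In both cases we have a thread along $W_1W_2$ from $\alpha$ to $\beta$. Apply Lemma 4 to it. In the last state, $\beta$ gains one unit, which lowers its term in $D$ by $1$. In the first state, only $\alpha$ can change length. If $\alpha$ is bounded, it gains one unit and its term remains $0$. So $D$ decreases, a contradiction. ∎

## 4. The ranking function

**Proposition 6.** *Suppose we are given the pattern graph of an order system with at most $k$ variables per location. Let $N$ be its number of vertices plus edges. In time $N\cdot\mathrm{poly}(k,\log N)$ we can either establish nontermination or construct a ranking function with one tuple of the form (1) per type. At a location with $n$ variables, $r\le n-1$.*

*Proof.* Start with an empty tuple at every type, and apply the following procedure to the pattern graph.

> **Rank$(H)$.** Number the strongly connected components of $H$ so that every edge between different components leads to a smaller number. Append to each type's tuple the number of its component. Then, for each component $C$ that has an edge:
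>
> 1. Find a bounded source $S$ of the gap graph of $C$ such that $I_S$ is a funnel. If there is none, stop and report nontermination.
> 2. For each type $p$ of $C$, append the funnel's length $x_{h(p)}-x_{l(p)}$ to the tuple of $p$.
> 3. Delete from $C$ the edges on which the funnel shrinks, and apply Rank to what remains of $C$.

Each recursive call has fewer edges than its parent, so the procedure halts. A report of nontermination is correct by Lemmas 5 and 3.

*The tuples decrease.* Suppose there is no such report, and consider a step with pattern $e$. In a call whose graph contains $e$, one of three things happens:

- The edge $e$ joins different components, and the component number decreases.
- The edge $e$ lies in a component whose funnel shrinks on $e$. The component number is unchanged and the difference decreases.
- Both entries are unchanged, and $e$ passes to a recursive call.

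The third case cannot repeat forever. So the step decreases the tuple lexicographically, at a position present in both tuples. Padding with zeros does not affect this.

*The tuples are short.* Fix a type $p$ with $n$ variables. Let $C_1\supset\dots\supset C_r$ be the successive components containing $p$ for which funnels $I_1,\dots,I_r$ were found. Take a closed walk at $p$ in $C_j$ through an edge on which $I_j$ shrinks, and a run along it.

Between the first and last states of this run, one of the two variables selected by $I_j$ at $p$ changes its value. The variables selected at $p$ by $I_1,\dots,I_{j-1}$ do not, because those intervals do not move on edges of $C_j$. Thus $I_1$ selects two variables and each later funnel selects a new one. The differences are therefore distinct, and $r\le n-1$.

*Time.* The recursion has depth at most $k$, and the graphs at any one depth are disjoint. Each edge makes at most $(k+1)^2$ links. A gap graph has fewer than $k$ bounded sources, since each contains a gap of any fixed type. Each is tested by one pass over the edges. Finally, strongly connected components can be computed in linear time. ∎

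For an MCS, the pattern graph can be listed by testing, for each rule, all orderings of $2n$ variables. There are at most $(2n)^{2n}$ of these. This proves Theorem 1 with time $\tilde O(m)\,2^{O(n\log n)}$.

**Example.** Take one location and the rule $z<u,\ u'=v,\ v'<u,\ z'=z$, adapted from [1, §2]. The only component with an edge consists of the three types with $z<\min(u,v)$. The gaps between $z$ and $\min(u,v)$ form a bounded source, giving the funnel $[z,\min(u,v)]$. The edges on which it does not shrink all lead from $v<u$ to $u\le v$. On this component we may therefore use $(c,\,v-z,\,1)$ if $v<u$, and $(c,\,u-z,\,0)$ otherwise.

## 5. The time bound

To avoid listing orderings of $2n$ variables, we execute each rule in small steps that involve at most $n+2$ values.

Let $X=\{x_1,\dots,x_n\}$ be the *old* variables and $X'=\{x_1',\dots,x_n'\}$ the *new* ones. Replace each rule $G:f\to g$ by auxiliary locations $(G,V)$, where $V\subseteq X\cup X'$ and $n\le|V|\le n+2$. The variables of $(G,V)$ are those in $V$.

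Add steps from $f$ to $(G,X)$ and from $(G,X')$ to $g$ that copy the values. Between auxiliary locations allow two kinds of step, each leaving the other variables unchanged.

- **Choose** $y\in X'\setminus V$. Add $y$ to $V$, with any value such that all atoms of $G$ on $V\cup\{y\}$ hold.
- **Forget** $x\in X\cap V$. Remove $x$ from $V$, provided that every atom between $x$ and an unchosen new variable $y$ is subsumed by an atom between $y$ and another old variable in $V$.

Here, given the old values, an atom between an old variable and $y$ confines $y$ to a real half-line. One such atom *subsumes* another if its half-line is contained in the other's. This depends only on comparisons, so we have defined an order system.

**Lemma 7.** *There is a passage from $(f,x)$ to $(g,x')$ through the auxiliary locations of $G$ if and only if $(x,x')$ satisfies $G$.*

*Proof.* Consider a passage. Since $|V|\ge n$, a variable is chosen before any is forgotten, and the atoms within $X$ are checked then. The atoms within $X'$ are checked at the last choice. An atom between an old and a new variable is either checked when the new variable is chosen, or subsumed by an atom whose old variable is forgotten later. By backward induction on the order of forgetting, all these atoms hold.

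Conversely, let $(x,x')$ satisfy $G$. We will choose the values given by $x'$. Let each new variable *mark* the old variables in its tightest lower-bound atom and its tightest upper-bound atom, among its atoms with old variables. Ties are broken arbitrarily, and a missing bound gives no mark. We will forget an old variable only when no unchosen variable marks it. Such a step is allowed, because the tightest bounds remain available.

First choose any new variable. Now suppose that $j\ge1$ new variables are unchosen and $j+1$ old variables remain, so that $|V|=n+1$. The unchosen variables make at most $2j$ marks. Hence some remaining old variable is marked by at most one of them. Choose that new variable, or any unchosen one if there is no mark, and then forget the old variable. This reduces $j$ by one and keeps $|V|\le n+2$. When $j=0$, forget the last old variable. ∎

*Proof of Theorem 1.* A run makes at most $2n$ consecutive steps between auxiliary locations. By Lemma 7, the order system therefore terminates exactly when the MCS does. Any ranking function for it restricts to one for the MCS. The original locations have $n$ variables, so Proposition 6 gives them tuples with $r\le n-1$.

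Each rule has at most $4^n$ auxiliary locations, each with $O(n)$ successor locations. The pattern of a step is determined by its two locations and an ordering of at most $n+2$ variables. Thus
$$N=O(m\,n\,4^nB_{n+2})=\tilde O(m\,8^n\,n!),$$
and the pattern graph can be listed within the same $\tilde O$ bound. Apply Proposition 6 with $k=n+2$. ∎

## 6. Consequences

**Corollary 8.** *For an order system, the following are equivalent:*

1. *It terminates.*
2. *It has no stretching loop.*
3. *Every strongly connected subgraph of its pattern graph that has an edge has a funnel.*

*Proof.* Lemma 3 gives $1\Rightarrow2$, and Lemma 5 gives $2\Rightarrow3$. For $3\Rightarrow1$, the edges used infinitely often by an infinite run form a strongly connected subgraph. The length of its funnel would eventually never increase, yet decrease infinitely often. ∎

The endpoints of this funnel form an "approaching pair" in the sense of [1, §4]. Corollary 8 takes the place of the path criteria and closure algorithms of that section, which we neither use nor reprove.

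**Corollary 9** (Ben-Amram [1]). *Termination of an MCS is PSPACE-complete.*

*Proof.* For membership, we search nondeterministically for a stretching loop. Guess a nonempty walk, storing only the pattern of the pair (first state, current state). To advance, guess the next location and a joint ordering of the first, current and next states. Check that it agrees with the stored pattern and satisfies a rule. By density, as in Lemma 2, the patterns reached are exactly those of the end pairs of rational runs.

Accept if the stored pattern has the same type at both ends and has a rational instance in which no bounded gap gets shorter. This is a linear feasibility problem of polynomial size. A stretching loop leads to acceptance. Conversely, on acceptance an increasing bijection of $\mathbb Q$ carries the end pair of the run to that instance. Applying it to the whole run and clearing denominators gives a stretching loop. Corollary 8 and Savitch's theorem now give membership in PSPACE.

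For hardness, take a deterministic polynomial-space machine with a binary tape, and an input. Choose a polynomially bounded $k$ such that the machine uses at most $k$ cells and halts in fewer than $2^k$ steps. Keep two variables $z<o$ constant, and represent bits by equality with $z$ or $o$. Use $k$ variables for the tape and $k$ for a binary counter. The location holds the control state and head position.

Polynomially many rules perform one machine step and increment the counter, with no rule for overflow. From each accepting location, another rule restores the initial configuration and resets the counter. Any infinite run must reset infinitely often. So an infinite run exists exactly when the machine accepts. ∎

**Fully elaborated input.** Ben-Amram also proves a bound of $\tilde O(m\,n!)$ when every location has an invariant that fixes the ordering of its variables. In that case only one type per location is needed. Each rule has at most $3^{2n}$ patterns, obtained by merging two chains with ties allowed. Proposition 6 then gives one tuple per location in time $\tilde O(m\,9^n)$, which implies his bound.

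**The bound $n-1$ is optimal,** as noted in [1] on the basis of [4]. Take one location and rules $G_1,\dots,G_{n-1}$. Every rule keeps $x_n$ fixed and requires all old and new values to be at least $x_n$. Rule $G_i$ also requires $x_i'<x_i$, and $x_j'=x_j$ for $j<i$. For each fixed $x_n$, the steps are exactly the lexicographic descents in a copy of $\mathbb N^{n-1}$. So the system terminates, and any ranking function embeds the ordinal $\omega^{n-1}$ in its range. Tuples of the form (1) with bounded constants and at most $n-2$ differences have order type less than $\omega^{n-1}$.
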